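\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\zz}{\hat{\bm z}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Magnus and Iordanskii Forces on a Vortex Trapped by a Wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermodynamic and Berry phase arguments say that the normal fluid exerts no
transverse force on a quantized vortex. Phonon scattering theory gives instead
the Iordanskii force, with coefficient $B=\rho_n\kappa$. I show that these two
answers are opposite limits of one calculation. For a circulation $\kappa$
trapped on a rigid wire of size $a$ in a collisionless phonon gas, I obtain $B$
from the pressure on the wire, to first order in $\kappa$ and for every ratio of
$a$ to the thermal wavelength $\lambda$. For any smooth cross section that traps
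no rays, $B\to\rho_n\kappa$ as $a/\lambda\to0$, while
$|B|\le C\rho_n\kappa(\lambda/a)^d$ in $d=2,3$ dimensions. The bound follows
from a gauge argument, which shows that the part of the force of a single phonon
that is linear in $\kappa$ decays faster than any power of its wave number. For
thick wires this derives Wexler's force law, with an error bound, without using
the theorem of Thouless, Ao and Niu. For a round wire the entire crossover is
given by an explicit series.
\end{abstract}
\maketitle

\section{Introduction}

Quantized circulation was first measured through the lift on a wire around which
the superfluid circulates~\cite{vinen}. In a classical ideal fluid this lift is
$\rho\kappa\,\zz\times(\bm v_V-\bm v_{\rm fluid})$ per unit length, whatever the
size and shape of the wire~\cite{lamb}. A superfluid at nonzero temperature has
two velocities, and Galilean invariance allows
\be
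\label{eq:AB}
\bm F=A\,\zz\times(\bm v_V-\bm v_s)+B\,\zz\times(\bm v_V-\bm v_n),
\ee
where $\bm v_V$, $\bm v_s$ and $\bm v_n$ are the velocities of the vortex, the
superfluid and the normal fluid.

Wexler~\cite{wexler} found $A=\rho_s\kappa$ by a free energy argument. Combining
it with the result $A+B=\rho_s\kappa$ of Thouless, Ao and Niu (TAN)~\cite{tan},
he concluded that $B=0$. He left open whether a direct calculation could produce
this cancellation.

Direct calculations have since supported Iordanskii's value
$B=\rho_n\kappa$~\cite{iordanskii}. Sonin, Volovik and Stone traced it to an
Aharonov--Bohm effect for phonons~\cite{sonin,stone}. Flaig and
Fischer~\cite{flaig} recovered it for a smooth core, free of the ambiguous sums
discussed in Ref.~\cite{wt}. Furtado {\em et al.}~\cite{furtado} recently
obtained the term cubic in $\kappa$ and argued that it too is insensitive to the
core. These works concern cores much smaller than the wavelength. Thouless
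{\em et al.}~\cite{tgvfr} treated a wire thicker than the mean free path by
two-fluid hydrodynamics. They found a transverse normal fluid force that grows
to the order of Iordanskii's as the mean free path approaches the radius, where
their method stops being valid.

This letter treats a wire of any size in the collisionless regime. Let $a$ be
its size and $\lambda=\hbar c/k_BT$, with $c$ the speed of sound. Let $d=3$ for
a wire in bulk fluid and $d=2$ for an obstacle in a film. I work to first order
in $\kappa$, which is the order of the Iordanskii force, and show that
\be
\label{eq:B}
B=\kappa\int\frac{d^dk}{(2\pi)^d}\,(-n_0')\,\frac{\hbar^2q^2}{2}\;b(qa).
\ee
Here $n_0'$ is the derivative of the Bose function at energy $\hbar ck$, and $q$
is the wave number perpendicular to the wire. With $b=1$ the integral is
Landau's $\rho_n$. The function $b$ depends only on the shape of the cross
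section. If this is smooth and nontrapping (for example convex or star-shaped),
I prove that
\be
\label{eq:blimits}
b(x)=1+O(x\ln^2x)\quad(x\to0),\qquad
b(x)=O(x^{-N})\ \text{for all }N\quad(x\to\infty).
\ee
It follows that, with $C$ depending only on the shape,
\be
\label{eq:main}
\lim_{a/\lambda\to0}\frac{B}{\rho_n\kappa}=1,\qquad
|B|\le C\,\rho_n\kappa\,(\lambda/a)^d .
\ee

The closest precedents concern electrons. The force on a round solenoid has been
written as a partial wave sum~\cite{olariu,keating,hegerfeldt}, and Hegerfeldt
and Neumann~\cite{hegerfeldt} noted that its transverse part is far below the
drag when $qa\sim1$. Shelankov~\cite{shelankov} showed that a beam is deflected
by a flux line only if it overlaps the line. To my knowledge neither the decay
in eq.~(\ref{eq:blimits}) for general shapes nor the bound in
eq.~(\ref{eq:main}) has been obtained before. The decay is a property of the
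force and not of the whole wave: the flux dependence of the forward diffraction
pattern survives at short wavelengths~\cite{sitenko}.

Equation~(\ref{eq:B}) is derived in sec.~\ref{sec:pressure}, and
sec.~\ref{sec:problem} sets up the scattering problem. Long waves are treated in
sec.~\ref{sec:long}. The central argument, for short waves, is in
sec.~\ref{sec:short}. Section~\ref{sec:round} solves the round wire, and
sec.~\ref{sec:total} gives the thermal average and the total force.

\section{Radiation Pressure and Force}
\label{sec:pressure}

To isolate $B$, set $\bm v_V=\bm v_s=0$. As in Refs.~\cite{sonin,stone}, the
superfluid is an ideal barotropic fluid in potential flow, and the normal fluid
consists of its thermal sound waves. The mean free path is much larger than $a$
and $\lambda$, so phonons arrive independently, with occupation
$n_{\bm k}=n_0(\hbar ck-\hbar\bm k\cdot\bm v_n)$.

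The wire is rigid and parallel to $\zz$. I use units with $a=1$, so that its
cross section $K$ lies in the unit disc. It has the origin in its interior and
is bounded by a smooth simple closed curve, with normal $\bm n$ pointing into
the fluid. The drag on a general shape need not be parallel to $\bm v_n$ even
for $\kappa=0$. I therefore define $B$ by the antisymmetric part of the response
that is linear in $\kappa$. The estimates below hold for the whole of the force
linear in $\kappa$.

To this order $\rho$ and $c$ are uniform, and the steady flow is
$\bm v=(\kappa/2\pi)\nabla\vartheta$. The function $\vartheta$ is harmonic,
increases by $2\pi$ around $K$, has $\partial_n\vartheta=0$ on $\partial K$, and
has a gradient vanishing at infinity. The sound potential obeys
$(\partial_t+\bm v\cdot\nabla)^2\Phi=c^2\nabla^2\Phi$. For an incident wave
vector $\bm k=q\bm e+k_z\zz$, with $|\bm e|=1$, write
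$\Phi=\RE[\Phi_0\,u(\bm r)\,e^{i(k_zz-ckt)}]$. Then, to first order in
$\kappa$~\cite{sonin,stone},
\be
\label{eq:helm}
(\bm D^2+q^2)u=0,\qquad \bm n\cdot\bm Du|_{\partial K}=0,\qquad
\bm D=\nabla+i\alpha\nabla\vartheta,\qquad \alpha=\frac{\kappa k}{2\pi c}.
\ee

Bernoulli's equation, expanded to second order in the sound amplitude, gives the
mean excess pressure
\be
\label{eq:bernoulli}
p_2=\frac\rho2\Big\langle\frac{(\partial_t\Phi+\bm v\cdot\nabla\Phi)^2}{c^2}
-|\nabla\Phi|^2\Big\rangle-\rho\,\bm v\cdot\nabla\Phi_2+\text{const},
\ee
where $\Phi_2$ is the mean second order potential. Because it is multiplied by
$\bm v$, it is needed only at $\kappa=0$. The mass flux of the wave in the plane
is then proportional to $\IM(\bar u\nabla u)$, which has no divergence, so
$\Phi_2$ is harmonic. It also has no normal derivative on the wire, no
circulation (which is fixed) and no gradient at infinity (where $\bm v_s=0$).
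Hence $\nabla\Phi_2=0$.

Up to the constant and terms of order $\kappa^2$, eq.~(\ref{eq:bernoulli}) is
now $p_2=\frac14\rho|\Phi_0|^2(q^2|u|^2-|\bm Du|^2)$. The force on the wire is
$\frac14\rho|\Phi_0|^2\bm f$, where
\be
\label{eq:f}
\bm f(q,\bm e,\alpha)=\oint_{\partial K}\big(|\bm Du|^2-q^2|u|^2\big)\,\bm n\,ds .
\ee
This is gauge invariant and involves the wave only on the wire, so forward
scattering causes no ambiguity.

The incident energy density is $\frac12\rho k^2|\Phi_0|^2$, and each phonon has
energy $\hbar ck$. Let a dot denote $\partial/\partial\alpha$ at $\alpha=0$.
Summing over modes, the force linear in $\kappa$ is
\be
\label{eq:F1}
\bm F^{(1)}=\frac{\hbar\kappa}{4\pi}\int\frac{d^dk}{(2\pi)^d}\;
n_{\bm k}\,\dot{\bm f}(q,\bm e).
\ee
Insert $n_{\bm k}=n_0-n_0'\,\hbar q\,\bm e\cdot\bm v_n$ and equate the
antisymmetric part of the response to $-B\,\zz\times\bm v_n$. This gives
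eq.~(\ref{eq:B}), with
\be
\label{eq:bdef}
b(q)=-\frac{1}{4\pi q}\,
\big\langle(\zz\times\bm e)\cdot\dot{\bm f}(q,\bm e)\big\rangle_{\bm e},
\ee
where the brackets average over the direction $\bm e$.

\section{The Scattering Problem}
\label{sec:problem}

Let $\varphi$ be the polar angle measured from the upstream direction $-\bm e$,
and fix the constant in $\vartheta$ so that $\vartheta-\varphi\to0$ at infinity.
Since $\vartheta-\varphi$ is single valued, I may change gauge and take
$\bm D=\nabla+i\alpha\nabla\varphi$.

Define $h_\nu(z)=e^{i\pi\nu/2}H^{(1)}_\nu(z)$. It is even in $\nu$, and its
leading form at large $z$ does not depend on $\nu$. For $r>1$, the solution with
the same incoming amplitudes as $e^{iq\bm e\cdot\bm r}$ is
\be
\label{eq:partial}
u=\sum_l\big[\tfrac12\bar h_\nu(qr)+c_l\,h_\nu(qr)\big]e^{il\varphi},
\qquad \nu=l+\alpha .
\ee
Eliminating $c_l$ with the Wronskian gives a condition on the Fourier
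coefficients $u_l$ of $u$ at $r=4$:
\be
r\partial_ru_l=\Lambda(\nu)u_l+s(\nu),\qquad
\Lambda=\frac{z\,\partial_zh_\nu}{h_\nu},\qquad
s=-\frac{2i}{\pi h_\nu},\qquad z=4q .
\ee
Let $\Omega$ be the fluid region with $r<4$. The problem is to find
$u\in H^1(\Omega)$ such that, for every $v\in H^1(\Omega)$,
\be
\label{eq:weak}
Q_\alpha(u,v)\equiv\int_\Omega\big(\bm Du\cdot\overline{\bm Dv}-q^2u\bar v\big)
-2\pi\sum_l\Lambda(l+\alpha)u_l\bar v_l=2\pi\sum_ls(l+\alpha)\bar v_l .
\ee

I use the following consequences of Nicholson's integral~\cite{watson}. The
modulus $|h_\nu(z)|$ decreases with $z$ and increases with $|\nu|$, and
$z|h_\nu(z)|^2$ decreases with $z$ if $|\nu|>1/2$. Thus $\RE\Lambda\le0$, while
the Wronskian gives $\IM\Lambda>0$. The Fredholm alternative and unique
continuation then give a unique solution of eq.~(\ref{eq:weak}). It depends
smoothly on $\alpha$ and on $q>0$, since the form does
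($\Lambda=-|\nu|+O(1/|\nu|)$ at large order). In particular $b$ is continuous.

Differentiating eq.~(\ref{eq:weak}) gives
\be
\label{eq:udot}
Q_0(\dot u,v)=-i\int_\Omega\nabla\varphi\cdot(u\nabla\bar v-\bar v\nabla u)
+2\pi\sum_l\big[\Lambda'(l)u_l+s'(l)\big]\bar v_l .
\ee
By evenness $\Lambda'(0)=s'(0)=0$. For the other terms, differentiate Bessel's
equation in $\nu$ and integrate the Wronskian of $h_\nu$ and
$\partial_\nu h_\nu$. The result is
$\Lambda'(\nu)=-2\nu\int_z^\infty[h_\nu(t)/h_\nu(z)]^2\,dt/t$, from which
\be
\label{eq:bounds}
|\Lambda'(l)|\le2|l|,\qquad
|s'(l)|\le|s(l)|\Big[C+2|l|\,\ln_+\frac{1+l^2}{z}\Big].
\ee
The first bound uses $|h_l(t)/h_l(z)|^2\le z/t$. The second follows by
integrating $\Lambda'=z\,\partial_z\partial_\nu\ln h_\nu$ down from
$\max(z,1+l^2)$, where Hankel's expansion bounds $\partial_\nu\ln h_\nu$ by a
constant.

\section{Long Waves and the Iordanskii Force}
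\label{sec:long}

As $q\to0$ one has $\Lambda(l)=-|l|+O(q^2\ln q)$ uniformly in $l\ne0$, and
$\RE\Lambda(0)\sim-1/|\ln q|$. By Poincar\'e's inequality,
$\RE Q_0(v,v)\ge C^{-1}\|v\|^2_{H^1}/|\ln q|$. An error $\epsilon$ in the right
side of eq.~(\ref{eq:weak}) or (\ref{eq:udot}) therefore changes the solution by
$O(\epsilon\ln q)$ in $H^1$.

Let $\psi$ be the potential of incompressible flow past $K$, with
$\psi-\bm e\cdot\bm r\to0$ at infinity. At $\alpha=0$ the function
$e^{iq\bm e\cdot\bm r}+iq(\psi-\bm e\cdot\bm r)$ satisfies eq.~(\ref{eq:weak})
with error $O(q^2)$, so
\be
u=1+iq\psi+O(q^2\ln q).
\ee
By eq.~(\ref{eq:bounds}), the right side of eq.~(\ref{eq:udot}) is then
$-i\int_\Omega\nabla\varphi\cdot\nabla\bar v
=i\oint\bar v\,\partial_n\varphi\,ds$, with error $O(q\ln q)$. The harmonic
function $i(\vartheta-\varphi)$ satisfies this equation within the same error.
Hence
\be
\dot u=i(\vartheta-\varphi)+O(q\ln^2q),\qquad
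\partial_\alpha(\bm Du)=i\nabla\vartheta+O(q\ln^2q).
\ee
Elliptic regularity makes these estimates valid pointwise on $\partial K$, with
first derivatives of $u$ and $\dot u$. Equation~(\ref{eq:f}) now gives
\be
\label{eq:low}
\dot{\bm f}=2q\oint(\nabla\vartheta\cdot\nabla\psi)\,\bm n\,ds+O(q^2\ln^2q)
=-4\pi q\,\zz\times\bm e+O(q^2\ln^2q).
\ee
The last step is the Kutta--Joukowski theorem~\cite{lamb}: the integral is the
lift $-2\pi\,\zz\times\bm e$ exerted by the flow $\nabla\psi+\nabla\vartheta$ at
unit density. This proves the first half of eq.~(\ref{eq:blimits}), for every
smooth $K$.

\section{Short Waves and Gauge Invariance}
\label{sec:short}

A {\em ray} will mean a generalized ray in the sense of Ref.~\cite{ms}. It is
straight in the fluid, reflects specularly, and may glide along concave parts of
$\partial K$. At a tangency where $K$ has positive curvature it continues
straight. The wire is {\em nontrapping} if all rays leave $\Omega$ within a
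bounded time. For such a wire I show that, for every $N$,
\be
\label{eq:high}
\sup_{\bm e}|\dot{\bm f}(q,\bm e)|\le C_N\,q^{-N}\qquad(q\ge1).
\ee
The idea is to gauge the vector potential into a region behind the wire, which
no part of the wave crosses on its way to the wire.

\subsection{Two known results}

Consider functions $w$ indexed by a sequence $q\to\infty$. Call them
{\em tempered} if their norms in $H^1(\Omega)$ are bounded by a power of $q$.
Call them {\em negligible} in a region if they are $O(q^{-N})$ there for all
$N$, with all derivatives. The wavefront set ${\rm WF}(w)$ consists of the pairs
$(\bm r,\bm t)$ for which no localization to positions near $\bm r$ and wave
vectors near $q\bm t$ makes $w$ negligible. I need two results, both for zero
flux, on
\be
(\nabla^2+q^2)w=G,\qquad \partial_nw|_{\partial K}=0 .
\ee

{\em (R) Resolvent bound}~\cite{vainberg,ms,bsw}. If $K$ is nontrapping, $G$ is
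supported in $r\le4$ and $w$ is outgoing, then
$\|w\|_{H^1(\Omega)}\le C\|G\|_{L^2}$ for $q\ge1$.

{\em (P) Propagation}~\cite{ms}. Let $w$ be tempered and $G$ negligible near
$\partial K$. In the fluid, ${\rm WF}(w)$ propagates along straight rays as long
as they avoid ${\rm WF}(G)$. If $w$ is not negligible near a point of
$\partial K$, then some ray through that point, followed backward, stays in
${\rm WF}(w)$ until it meets ${\rm WF}(G)$ or leaves $\Omega$. This is the
frequency form of the Melrose--Sj\"ostrand theorem, obtained by applying it to
$\sum_je^{-iq_jt}w_j$ along a subsequence with $q_{j+1}\ge2q_j$.

The bound (R) extends to a general right side $L(v)$ in $Q_0(w,v)=L(v)$. Indeed,
$Q_0(w,v)+2q^2\int w\bar v$ is coercive. If $w_1$ solves the problem for this
form, then $w-w_1$ solves the original one with the $L^2$ source $2q^2w_1$. Thus
$\|w\|_{H^1}\le Cq^2\|L\|$. Furthermore $|s(l)|\le Cq^{1/2}$, and $s(l)$
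decreases at least exponentially for $|l|>8q$. Equations~(\ref{eq:weak}),
(\ref{eq:udot}) and (\ref{eq:bounds}) then show that $u$ and $\dot u$ are
tempered, uniformly in $\bm e$.

If eq.~(\ref{eq:high}) failed, it would fail along a sequence $q_j\to\infty$
with $\bm e_j\to\bm e$. It is therefore enough to prove rapid decay along every
such sequence. I omit the index $j$.

\subsection{Choice of gauge}

Let $\bm y_0$ be a point of $K$ farthest from $-3\bm e$. Then $K$ lies in a disc
centered at $-3\bm e$ whose boundary passes through $\bm y_0$. So at $\bm y_0$
the curvature is positive, $\bm n\cdot\bm e>0$, and the tangent line meets $K$
at no other point. By continuity and compactness, the same three properties hold
on a short closed arc $\Gamma$ around $\bm y_0$. Define the fan of normals
\be
\Sigma=\{\bm y+\sigma\,\bm n(\bm y):\ \bm y\in\Gamma,\ \sigma\ge0\}.
\ee
The point of $K$ nearest to $\bm y+\sigma\bm n(\bm y)$ is $\bm y$, so
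$(\bm y,\sigma)$ are smooth coordinates on $\Sigma$.

Let $\beta(\bm y)$ rise smoothly from $0$ to $2\pi$ as $\Gamma$ is traversed
counterclockwise, and be constant near the ends of $\Gamma$. Set
$\bm g=\nabla\beta$ on $\Sigma$ and $\bm g=0$ elsewhere. The field $\bm g$ is
smooth, curl free and tangent to $\partial K$, and its circulation is $2\pi$.
Hence $\nabla\varphi-\bm g=\nabla\gamma$ with $\gamma$ single valued.

The fan lies in $\bm e\cdot\bm r\ge-1$, so it misses the upstream sector
$r\ge5/2$, $|\varphi|\le\pi/3$. I choose $\gamma=\varphi$ in that sector.
Multiplying the wave by $e^{i\alpha\gamma}$ replaces $\bm D$ by
$\nabla+i\alpha\bm g$. In this gauge the first order change of the wave is
$w=\dot u+i\gamma u$. It satisfies
\be
\label{eq:w}
(\nabla^2+q^2)w=G\equiv-2i\,\bm g\cdot\nabla u-i(\nabla\cdot\bm g)\,u,
\qquad \partial_nw|_{\partial K}=0,
\ee
and eq.~(\ref{eq:f}) gives
\be
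\label{eq:fdot}
\dot{\bm f}=2\RE\oint\big[(\nabla w+i\bm gu)\cdot\nabla\bar u
-q^2w\bar u\big]\bm n\,ds .
\ee
Here and below $u$ is taken at $\alpha=0$ unless $\alpha$ appears explicitly. It
remains to show that $u$ is negligible near $\Gamma$ and that $w$ is negligible
near $\partial K$.

\subsection{The incoming wave}

Call $(\bm r,\bm t)$ an {\em entry point} if $r=3$, $|\bm t|=1$,
$\bm r\cdot\bm t<0$ and $|\bm r\times\bm t|\le1$. Any straight ray that comes
from far away and meets $K$ passes through an entry point. I claim that
\begin{itemize}
\item[(i)] every entry point in ${\rm WF}(u)$ has $\bm t=\bm e$;
\item[(ii)] no entry point lies in ${\rm WF}(w)$.
\end{itemize}

Work in the annulus $5/2<r<7/2$. Let $\chi$ be smooth, equal to $1$ on
$[-3/2,3/2]$ and zero outside $[-2,2]$. Split each term of
eq.~(\ref{eq:partial}) with the weights $\chi(\nu/q)$ and $1-\chi(\nu/q)$. The
second part and its $\alpha$ derivative contain only $|l|\ge3q/2$. Their
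wavefront sets have $|\bm r\times\bm t|\ge3/2$ and contain no entry point.

In the first part $|\nu|/qr\le4/5$, so Debye's expansion~\cite{watson} applies
uniformly:
\be
h_\nu(qr)=q^{-1/2}M(\nu/q,r;q)\,
\exp i\Big[\sqrt{q^2r^2-\nu^2}+\nu\arcsin\frac{\nu}{qr}\Big],
\ee
where $M$, $1/M$ and their derivatives in the first two arguments are bounded.
Since $u$ and $\dot u$ are tempered, $c_l$ and $\dot c_l$ are bounded by a power
of $q$ in this range. The terms $c_lh_\nu$ and their $\alpha$ derivatives have
positive radial wave number, so they contribute no entry point either.

What is left is $u_{\rm in}=\frac12\sum_l\chi(\nu/q)\bar h_\nu e^{il\varphi}$.
Poisson summation, as in Berry's whirling wave expansion~\cite{berry}, gives
\be
u_{\rm in}=\sum_me^{-i\alpha(\varphi+2\pi m)}I(\varphi+2\pi m),\qquad
I(\tau)=\frac12\int\chi(\nu/q)\,\bar h_\nu(qr)\,e^{i\nu\tau}d\nu ,
\ee
with $|\varphi|\le\pi$. The phase in $I$ is stationary only at
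$\tau=\arcsin(\nu/qr)$, and $\arcsin(4/5)<\pi/3$. Integration by parts gives
$I(\tau)=O(|q\tau|^{-N})$ for $|\tau|\ge\pi/3$, and likewise for its
derivatives. Thus only $m=0$ matters, and only in the upstream sector.

The stationary condition $\nu=qr\sin\varphi$ describes inward rays parallel to
$\bm e$, which proves (i). Also $\dot u_{\rm in}=-i\varphi u_{\rm in}$ up to
negligible terms, and $\gamma=\varphi$ in the sector. So
$\dot u_{\rm in}+i\gamma u_{\rm in}$ is negligible, which proves (ii).

\subsection{Propagation to the wire}

Suppose that $u$ is not negligible near some $\bm y\in\Gamma$. By (P), a ray in
${\rm WF}(u)$ arrives at $\bm y$. Because the curvature there is positive, it
arrives along a straight line, with a direction $\bm t$ such that
$\bm t\cdot\bm n(\bm y)\le0$. Followed backward, this line stays on or beyond
the tangent at $\bm y$, so it never meets $K$ and reaches an entry point. By
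(i), $\bm t=\bm e$. This contradicts $\bm e\cdot\bm n(\bm y)>0$. Hence $u$ is
negligible near $\Gamma$, and $G$ is negligible near $\partial K$.

Next take a point $\bm y+\sigma\bm n(\bm y)$ of the fan with $\sigma>0$ and
$r\le3$, and a direction $\bm t$ in which the straight ray from it goes on to
meet $K$. Since $K$ lies behind the tangent at $\bm y$, again
$\bm t\cdot\bm n(\bm y)<0$. The same argument shows that this point and
direction are not in ${\rm WF}(u)$. But ${\rm WF}(G)$ is contained in the part
of ${\rm WF}(u)$ over the fan. Therefore {\em no ray meets ${\rm WF}(G)$ in
$r\le3$ on its way to the wire}. Rays may cross the fan after their last
reflection, but these do not return.

Finally, suppose that $w$ is not negligible near some point of $\partial K$.
Follow backward the ray given by (P). It avoids ${\rm WF}(G)$ in $r\le3$, and
because $K$ is nontrapping it reaches an entry point. That point lies in
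${\rm WF}(w)$, contradicting (ii).

So $w$ and $\bm gu$ are both negligible near $\partial K$. Since $u$ is
tempered, eq.~(\ref{eq:fdot}) gives eq.~(\ref{eq:high}), and with it the second
half of eq.~(\ref{eq:blimits}).

\section{The Round Wire}
\label{sec:round}

When $K$ is the unit disc, the boundary condition and the Wronskian give
$u_l=2i/(\pi q\,h'_\nu)$ at $r=1$. Here $h'_\nu=\partial_zh_\nu$ at $z=q$. Let
$f_\parallel$ and $f_\perp$ be the components of $\bm f$ along $\bm e$ and
$\zz\times\bm e$. Then eq.~(\ref{eq:f}) becomes
\be
f_\parallel+if_\perp=\frac{8}{\pi q^2}\sum_l
\frac{q^2-\nu(\nu+1)}{h'_\nu\,\bar h'_{\nu+1}} .
\ee
The recurrence relations give
$2\RE(h'_\nu\bar h'_{\nu+1})=4[q^2-\nu(\nu+1)]/\pi q^3$, so that
\be
f_\parallel+if_\perp=2q\sum_l\big[1-e^{i\Theta(l+\alpha)}\big],\qquad
\Theta(\nu)=2\delta(\nu+1)-2\delta(\nu),
\ee
where $\delta(\nu)=\arg H^{(1)\prime}_\nu(q)$ is taken continuous in $\nu$. This
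is the known phase shift form of the force~\cite{cleary,sonin}, obtained here
from the surface pressure as an absolutely convergent sum.
Equation~(\ref{eq:bdef}) gives $b=(2\pi)^{-1}\sum_l\Theta'(l)\cos\Theta(l)$.

From $\delta(-\nu)=\delta(\nu)+\pi\nu$ one finds
$\Theta(-\nu-1)=-\Theta(\nu)-2\pi$ and $\delta'(0)=-\pi/2$. Since
$\delta'(\nu)\to0$ as $\nu\to+\infty$, it follows that
$\sum_{l\ge0}\Theta'(l)=\pi$. The exact crossover function is therefore
\be
\label{eq:round}
b(q)=1-\frac2\pi\sum_{l=0}^\infty\Theta'(l)\,\sin^2\frac{\Theta(l)}{2}.
\ee

For small $q$, $\Theta(0)=-\pi q^2+O(q^4\ln q)$ and
$\Theta'(0)=\pi+O(q^2\ln q)$, while the terms with $l\ge1$ sum to
$O(q^6\ln q)$. Thus
\be
\label{eq:smallq}
b(q)=1-\frac{\pi^2}{2}\,q^4+O(q^6\ln q).
\ee

For large $q$ the creeping wave approximation~\cite{keller} indicates the actual
rate of the decay proved above. Poisson summation expresses $b$ through Fourier
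integrals of $\sin\Theta(\nu)$. The poles nearest the real axis come from the
zero $\nu_1\simeq q+1.019\,(q/2)^{1/3}e^{i\pi/3}$ of $H^{(1)\prime}_\nu(q)$.
They lie at $\nu_1$ and $\nu_1-1$, with residues tending to $1/2i$, and at the
images of these points under $\nu\to\bar\nu$ and $\nu\to-\nu-1$. Keeping only
these poles,
\be
\label{eq:creep}
b(q)\simeq8\pi\,\IM e^{2\pi i\nu_1}
\simeq8\pi\,e^{-4.40\,q^{1/3}}\sin\big(2\pi q+2.54\,q^{1/3}\big).
\ee
This is the contribution of waves that creep once around the wire. I have not
bounded the remainder in eq.~(\ref{eq:creep}), and no other result depends on
it.

\section{Total Force and Conclusions}
\label{sec:total}

Restore the size $a$. By eq.~(\ref{eq:B}), $B/\rho_n\kappa$ is an average of
$b(qa)$ with a weight that depends only on $\bm k\lambda$. Since $b$ is bounded
and tends to $1$ at the origin, dominated convergence gives the first statement
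in eq.~(\ref{eq:main}). For a round wire in $d=3$ the weighted average of $q^4$
is $(384\pi^4/35)\lambda^{-4}$, and eq.~(\ref{eq:smallq}) gives
\be
B=\rho_n\kappa\Big[1-\frac{192\,\pi^6}{35}\Big(\frac a\lambda\Big)^4
+O\Big(\frac{a^6}{\lambda^6}\ln\frac\lambda a\Big)\Big].
\ee

For thick wires use
$-n_0'(\epsilon)=[4k_BT\sinh^2(\epsilon/2k_BT)]^{-1}\le k_BT/\epsilon^2$. In
$d=3$ use also $\int dk_z/(q^2+k_z^2)=\pi/q$. For both $d=2$ and $d=3$, and for
all $a$ and $T$,
\be
\label{eq:final}
|B|\le\frac{\kappa\,k_BT}{2^d\pi\,c^2a^d}\int_0^\infty x^{d-1}|b(x)|\,dx .
\ee
The integral is finite by eq.~(\ref{eq:blimits}). Because $\rho_n$ is a
numerical constant times $k_BT/c^2\lambda^d$, this is the second statement in
eq.~(\ref{eq:main}). Dominated convergence also identifies the leading term:
\be
\lim_{a/\lambda\to\infty}\frac{c^2a^d}{\kappa\,k_BT}\,B
=\frac{1}{2^d\pi}\int_0^\infty x^{d-1}b(x)\,dx .
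\ee
I have not evaluated this constant. The term contains no $\hbar$ apart from
$\kappa$, because it comes from classically occupied modes with wavelengths
comparable to the wire.

Taking $A=\rho_s\kappa$ from Ref.~\cite{wexler}, the transverse force on a thick
wire is
\be
\bm F=\rho_s\kappa\,\zz\times(\bm v_V-\bm v_s)
+O\big(\rho_n\kappa\,\lambda^d/a^d\big)\;\zz\times(\bm v_V-\bm v_n).
\ee
This is Wexler's law, and TAN's value of $A+B$ is now a consequence instead of
an input. In helium $\lambda\approx6$~nm at $0.3$~K, so that
$(\lambda/a)^3\approx2\times10^{-7}$ for $a=1\,\mu$m. For a thin wire the same
calculation gives $A+B=\rho\kappa$. In the collisionless regime, therefore,
neither $B=0$ nor $B=\rho_n\kappa$ holds independently of the core.

Wexler suggested that the cancellation might require the perturbation of the
phonon distribution by the vortex. For a thick wire it occurs with unperturbed
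incoming phonons and no collisions. It also holds mode by mode, so
eqs.~(\ref{eq:F1}) and (\ref{eq:high}) apply equally to a beam of sound.

The assumptions should be kept in mind. The results concern the term linear in
$\kappa$, for which the expansion parameters are $\kappa/2\pi c\lambda$ and the
Mach number of the circulating flow. They assume a rigid wire and phonons
without dispersion, and the thick wire bound assumes a smooth nontrapping cross
section. Finally, $\bm v_n$ is the drift velocity within a mean free path of the
wire. Its relation to the velocity farther away involves the viscous logarithms
of Ref.~\cite{tgvfr}, for which the coefficient found here supplies the inner
boundary condition.

\end{document}
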